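# A short proof of weak–strong uniqueness for the compressible bi-fluid system with algebraic closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Lukáčová-Medvid'ová, Pokorný and Zatorska proved weak–strong uniqueness for two viscous compressible fluids with a common velocity and equal pressures. Their proof rests on a nonlinear evolution equation for the volume fraction. We show that this equation is not needed. Adding the Euclidean norm of the vector of partial masses to the internal energy changes neither the pressure nor the energy inequality, and it makes the energy strictly convex. The one-fluid relative energy argument then gives the theorem, with the same stability estimate. A separate last section removes an extra regularity condition on the strong solution that the earlier proof uses.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded $C^2$ domain, and let $\gamma_\pm>1$, $\mu>0$, $2\mu+3\lambda\ge0$. The unknowns are a volume fraction $\alpha\in[0,1]$, densities $\rho_\pm\ge0$ and a velocity $u$. Put
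$$U=(R,Q)=(\alpha\rho_+,(1-\alpha)\rho_-),\qquad \rho=R+Q,\qquad S(\nabla u)=\mu(\nabla u+\nabla u^T)+\lambda(\operatorname{div}u)I .$$
The system is
$$
\begin{gathered}
\partial_tU+\operatorname{div}(U\otimes u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p=\operatorname{div}S(\nabla u),\\
p=\rho_+^{\gamma_+}=\rho_-^{\gamma_-},\qquad u|_{\partial\Omega}=0 .
\end{gathered}\tag{1}
$$
Its internal energy is $H=\alpha H_+(\rho_+)+(1-\alpha)H_-(\rho_-)$, where $H_\pm(z)=z^{\gamma_\pm}/(\gamma_\pm-1)$.

We write $\int$ for $\int_\Omega dx$, $\iint$ for $\int_0^\tau\!\int_\Omega dx\,dt$, and $\|\cdot\|_m$ for the $L^m(\Omega)$ norm. We abbreviate $L^s(0,T;L^q(\Omega))$ to $L^sL^q$. For a function $f$, set
$$f(y|z)=f(y)-f(z)-Df(z)\cdot(y-z).$$

### Weak solutions

As in [1, Definition 2.2], a weak solution has $u\in L^2(0,T;W_0^{1,2})$, finite initial energy and equal pressures, also at $t=0$. For a.e. $\tau$ it satisfies
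$$\Big[\int U\psi\Big]_0^\tau=\iint U\,(\partial_t+u\cdot\nabla)\psi,\tag{2}$$
$$\Big[\int\rho u\cdot\phi\Big]_0^\tau=\iint\big(\rho u\cdot(\partial_t+u\cdot\nabla)\phi+p\operatorname{div}\phi-S(\nabla u):\nabla\phi\big),\tag{3}$$
$$\Big[\int\big(\tfrac12\rho|u|^2+H\big)\Big]_0^\tau\le-\iint S(\nabla u):\nabla u,\tag{4}$$
for all $\psi\in C^1([0,T]\times\overline\Omega)$ and $\phi\in C^1_c([0,T]\times\Omega;\mathbb R^3)$.

The solutions constructed by Novotný and Pokorný [2] have two further properties:

- **(W1)** $\rho\in L^2L^2$.
- **(W2)** $\gamma_+\ge9/5$; $Q\le\bar aR$ for a constant $\bar a$, also at $t=0$; and $p\in L^rL^r$ for some $r>1$.

For (W2), see [2, Theorems 1 and 2]. Property (W1) comes from the pressure estimate in their construction. It gives space-time integrability of $\rho$ with exponent $\gamma_++\min\{\frac23\gamma_+-1,\frac12\gamma_+\}\ge2$. (The proof in [1] uses the stronger property $\rho\in L^\infty L^2$.)

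### Strong solutions

A strong solution $(\beta,\tilde\rho_\pm,v)$ satisfies (1) a.e. We denote its partial masses by $V$, its total density by $\tilde\rho$ and its pressure by $\tilde p$. We put $\dot f=\partial_tf+v\cdot\nabla f$. We require:

- **(S)** $V$ takes values in a compact set $K\subset[0,\infty)^2\setminus\{0\}$; $v\in C([0,T];C^1(\overline\Omega))$; and $\partial_tv,\nabla^2v,\partial_tV,\nabla V\in L^sL^q$ for some finite $s,q$ with $2/s+3/q<1$.

The solutions of Piasecki and Zatorska [3, Theorem 1.1] satisfy (S). The condition on $v$ follows from the embedding $B^{2-2/s}_{q,s}\subset C^1(\overline\Omega)$ of the trace space. The upper and lower bounds for $\tilde\rho$ then follow along characteristics. Either phase may be absent in part of $\Omega$.

The proof in [1] also uses the bounds listed in [1, Remark 2.6], which imply

- **(S+)** $\dot v,\ \nabla V\in L^1L^\infty$.

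### Statement

Set $w=u-v$. The relative entropy of [1] is
$$\mathcal E=\int\Big(\tfrac12\rho|w|^2+\tfrac12(\alpha-\beta)^2+\alpha H_+(\rho_+|\tilde\rho_+)+(1-\alpha)H_-(\rho_-|\tilde\rho_-)\Big).$$

**Theorem.** *Consider a weak solution satisfying (W1) and a strong solution satisfying (S). Assume either (S+) or (W2). Then for a.e. $\tau\in(0,T)$,*
$$\mathcal E(\tau)+\iint S(\nabla w):\nabla w\le C\,\mathcal E(0).\tag{5}$$
*The constant depends only on the strong solution, on $\Omega,T,\mu,\lambda,\gamma_\pm$, and, in case (W2), on $\bar a$. If the initial data agree, then $(\alpha,\rho_\pm,u)=(\beta,\tilde\rho_\pm,v)$ a.e. in $(0,T)\times\Omega$.*

The theorem applies to every weak solution from [2] and every strong solution from [3]. It therefore contains Theorems 2.1 and 5.1 of [1].

### Previous work

Li and Zatorska [4] proved weak–strong uniqueness on the torus for weak solutions with bounded densities. The result without that bound is due to Li, Lukáčová-Medvid'ová, Pokorný and Zatorska [1], and theirs is the only proof I know. It has three parts:

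1. It derives non-conservative equations for $\alpha$ and $\rho_\pm$, using a renormalization lemma from [5].
2. It proves a separate stability estimate for $\alpha-\beta$.
3. It estimates a relative energy remainder of eight integrals, two of which need a further cancellation.

The same functional is used in [6] for a model with pressure relaxation. For the low Mach number limit of (1), Lebot [7] instead adds a Kullback-type entropy of the partial masses, which has its own evolution estimate.

### What is new

We replace $H$ by
$$F(U)=H(U)+|U|,\qquad |U|=\sqrt{R^2+Q^2}.$$
This removes parts 1 and 2, and the cancellation in part 3. In their place we need only a $2\times2$ Hessian and the conservation of $\int|U|$.

Sections 2 and 3 give the complete proof under (S+), which covers the regularity used in [1]. Apart from elementary Sobolev space facts and Gronwall's lemma, they use only the Friedrichs commutator lemma.

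Section 4 has no counterpart in [1]. Condition (S+) does not follow from (S), because [3] allows non-Lipschitz initial densities. The same point is made for a related system in [6]. Section 4 shows that (S+) is unnecessary under (W2).

The relative energy calculation for a convex energy is standard [8, 9], and was carried out for bi-fluid models in [10, 11]. Convexifying an energy by a mixing term or a conserved quantity is also a known device; see [12] and [13, Appendix B]. The representation of the energy in (7) below appears in [12]. The contribution here is the observation that this device removes the difficulty in [1]. We use $|U|$ rather than the logarithmic mixing entropy because $|U|$ stays smooth where one phase vanishes.

## 2. A strictly convex energy

Below, $c,C>0$ denote constants with the dependence stated in the theorem.

**Lemma 1.** *The quantities $p=P(U)$ and $H=H(U)$ are functions of $U\in[0,\infty)^2$. For $U\ne0$, including on the axes, $p$, $H$, $\rho_\pm$ and $\alpha$ are smooth functions of $U$. The function $F=H+|U|$ is convex and satisfies $\rho+p\le CF(U)$. For $U\neq0$,*
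$$D^2F(U)>0,\qquad U\cdot DF(U)-F(U)=P(U),\qquad D^2F(U)\,U=DP(U).\tag{6}$$

*Proof.* Let $h=(h_+,h_-)$, where $h_\pm(\pi)=\frac{\gamma_\pm}{\gamma_\pm-1}\pi^{1-1/\gamma_\pm}$. If $U=0$, then $p=H=0$. If $U\ne0$, then $p>0$ and $h'(p)=(1/\rho_+,1/\rho_-)$, so
$$U\cdot h'(p)=1 .$$
The function $\pi\mapsto U\cdot h'(\pi)$ decreases from $\infty$ to $0$ with negative derivative. Hence this equation defines a smooth function $p=P(U)$, with
$$DP=\kappa\,h'(P),\qquad \kappa=-1/(U\cdot h''(P))>0.$$
Then $\rho_\pm=p^{1/\gamma_\pm}$ and $\alpha=R/\rho_+$ are smooth too.

Since $\rho_\pm h_\pm(p)=H_\pm(\rho_\pm)+p$, we have
$$H(U)=U\cdot h(P(U))-P(U)=\max_{\pi\ge0}\big(U\cdot h(\pi)-\pi\big).\tag{7}$$
The second equality is trivial for $U=0$. For $U\neq0$ it holds because the expression is concave in $\pi$ with critical point $P(U)$.

Thus $H$ is convex, being a maximum of affine functions. Moreover $DH=h(P)$, so $U\cdot DH-H=P$. Adding the 1-homogeneous function $|U|$ preserves this identity. Differentiating it gives the last identity in (6).

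Next, with $U^\perp=(-Q,R)$,
$$\xi\cdot D^2F(U)\,\xi=\kappa\,(h'(P)\cdot\xi)^2+\frac{(U^\perp\cdot\xi)^2}{|U|^3}.$$
For $\xi\ne0$, the second term vanishes only if $\xi$ is parallel to $U$. In that case the first term is positive, because $h'(P)\cdot U=1$.

Finally, $\rho\le\sqrt2\,|U|$ and $p\le(\max\gamma_\pm-1)H$. ∎

Define
$$E=\int\big(\tfrac12\rho|w|^2+F(U|V)\big),\qquad \Phi(z)=\min\{z,z^2\},\qquad\delta=\tfrac12\min_{V\in K}|V| .$$

**Lemma 2.** *For all states with $U\in[0,\infty)^2$ and $V\in K$,*
$$\Phi(|U-V|)+|P(U|V)|+(\alpha-\beta)^2\le CF(U|V),\tag{8}$$
$$1+\rho+p+F(U)\le CF(U|V)\qquad\text{if }|U-V|\ge\delta.\tag{9}$$
*Moreover, $c\,\mathcal E\le E\le C\mathcal E$.*

*Proof.* If $|U-V|\le\delta$, the segment from $V$ to $U$ lies in a fixed compact set that avoids $0$. Taylor's formula gives $F(U|V)\ge c|U-V|^2$ and $|P(U|V)|+(\alpha-\beta)^2\le C|U-V|^2$.

By convexity, $F(U|V)/|U-V|$ is nondecreasing along rays from $V$. So $F(U|V)\ge c\delta|U-V|$ when $|U-V|\ge\delta$. In that region $F(U|V)$ therefore controls $1+|U|$. It then also controls $F(U)\le F(U|V)+C(1+|U|)$. This proves (9). It also completes (8), since $|P(U|V)|\le p+C(1+|U|)$ and $|\alpha-\beta|\le1$.

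It remains to compare $E$ with $\mathcal E$. By (7), $H(U|V)=H(U)-U\cdot h(\tilde p)+\tilde p$. Since $h_\pm(\tilde p)=H_\pm'(\tilde\rho_\pm)$, this gives
$$F(U|V)=\alpha H_+(\rho_+|\tilde\rho_+)+(1-\alpha)H_-(\rho_-|\tilde\rho_-)+N,\qquad N=|U|-\frac{U\cdot V}{|V|}\ge0 .$$
Together with (8), this yields $\mathcal E\le CE$.

Conversely, $N\le\min\{2|U-V|,\ |U-V|^2/(2|V|)\}\le C\Phi(|U-V|)$, and
$$|U-V|\le\alpha|\rho_+-\tilde\rho_+|+(1-\alpha)|\rho_--\tilde\rho_-|+C|\alpha-\beta| .$$
The function $\Phi$ is increasing and $\Phi(kz)\le\max\{k,k^2\}\Phi(z)$. Hence
$$N\le C\big(\alpha\,\Phi(|\rho_+-\tilde\rho_+|)+(1-\alpha)\,\Phi(|\rho_--\tilde\rho_-|)+(\alpha-\beta)^2\big).$$
The Taylor and convexity argument above, applied to $H_\pm$, gives $\Phi(|\rho_\pm-\tilde\rho_\pm|)\le CH_\pm(\rho_\pm|\tilde\rho_\pm)$. So $E\le C\mathcal E$. ∎

## 3. Proof of the theorem under (S+)

Integration by parts gives $\int S(\nabla w):\nabla w=\mu\|\nabla w\|_2^2+(\mu+\lambda)\|\operatorname{div}w\|_2^2$, and $\mu+\lambda>0$. By Lemma 2, estimate (5) is therefore equivalent to
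$$E(\tau)+\int_0^\tau\|\nabla w\|_2^2\,dt\le CE(0).\tag{10}$$
For equal data, (10) and (8) give $u=v$ and $U=V\neq0$. Lemma 1 then gives $\alpha=\beta$ and $\rho_\pm=\tilde\rho_\pm$. So it suffices to prove (10). Condition (S+) is used only at the end of Step 3.

### Step 1. The energy inequality holds with $F$ in place of $H$

Extend $U$ and $u$ by zero. The test functions in (2) need not vanish on $\partial\Omega$, so the continuity equations hold in $(0,T)\times\mathbb R^3$.

Let $\eta_\varepsilon$ be a standard mollifier in $x$. The commutator lemma ([14, Lemma II.1], [15, Lemma 2.3]) states that
$$\operatorname{div}\big((f*\eta_\varepsilon)u\big)-\operatorname{div}(fu)*\eta_\varepsilon\to0\quad\text{in }L^1((0,T)\times\mathbb R^3)$$
whenever $f\in L^2((0,T)\times\mathbb R^3)$ and $u\in L^2(0,T;W^{1,2}(\mathbb R^3))$. By (W1), the function $U_\varepsilon=U*\eta_\varepsilon$ thus satisfies
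$$\partial_tU_\varepsilon+\operatorname{div}(U_\varepsilon\otimes u)=r_\varepsilon\to0\ \text{ in }L^1,\qquad U_\varepsilon(0)=U(0)*\eta_\varepsilon .$$
Multiply by $n_\varepsilon=U_\varepsilon/|U_\varepsilon|$, taken to be $0$ where $U_\varepsilon=0$. Since $U_\varepsilon$ is Lipschitz, the chain rule gives
$$\partial_t|U_\varepsilon|+\operatorname{div}(|U_\varepsilon|u)=n_\varepsilon\cdot r_\varepsilon\quad\text{a.e.}$$
Integrating and letting $\varepsilon\to0$, we get $\big[\int|U|\big]_0^\tau=0$ for a.e. $\tau$. Adding this to (4) yields
$$\Big[\int\big(\tfrac12\rho|u|^2+F(U)\big)\Big]_0^\tau\le-\iint S(\nabla u):\nabla u.\tag{11}$$

### Step 2. The relative energy inequality

Put $\Lambda=DF(V)$. From (6) and $\dot V=-V\operatorname{div}v$ we obtain
$$F(U|V)=F(U)-U\cdot\Lambda+\tilde p,\qquad \partial\tilde p=V\cdot\partial\Lambda,\qquad\dot\Lambda=-DP(V)\operatorname{div}v,\tag{12}$$
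where $\partial$ is any space or time derivative.

We will test (2) with $\frac12|v|^2$ and the components of $\Lambda$, and (3) with $v$. To justify this, note that (W1) and (4) give
$$\rho\in L^{s'}L^{q'},\qquad \rho u\in L^\infty L^1\cap L^1L^{3/2}\subset L^{q/3}L^{q'}\subset L^{s'}L^{q'}.$$
So (2) extends by density to bounded $\psi$ with $\partial_t\psi,\nabla\psi\in L^sL^q$. For (3), cut $v$ off near $\partial\Omega$ and mollify. The approximations converge uniformly, their gradients converge boundedly a.e., and their time derivatives converge in $L^sL^q$.

Since $\partial_tf+u\cdot\nabla f=\dot f+w\cdot\nabla f$, the tests with $\frac12|v|^2$ and $v$ give
$$\Big[\int\big(\tfrac12\rho|v|^2-\rho u\cdot v\big)\Big]_0^\tau=\iint\Big(-\rho w\cdot\big(\dot v+(w\cdot\nabla)v\big)-p\operatorname{div}v+S(\nabla u):\nabla v\Big).$$
By (12), $\big[\int\tilde p\big]_0^\tau=\iint(V\cdot\dot\Lambda+\tilde p\operatorname{div}v)$. The test with $\Lambda$ therefore gives
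$$\Big[\int(\tilde p-U\cdot\Lambda)\Big]_0^\tau=\iint\Big(\big(\tilde p+DP(V)\cdot(U-V)\big)\operatorname{div}v-U\cdot(w\cdot\nabla)\Lambda\Big).$$
Multiplying the strong momentum equation by $w$ gives
$$0=\iint\Big(\tilde\rho\,\dot v\cdot w+V\cdot(w\cdot\nabla)\Lambda+S(\nabla v):\nabla w\Big).$$
Add these three identities to (11):
$$
\begin{aligned}
\big[E\big]_0^\tau+\iint S(\nabla w):\nabla w\le&-\iint\Big(\rho w\cdot(w\cdot\nabla)v+P(U|V)\operatorname{div}v\Big)\\
&-\iint\Big((\rho-\tilde\rho)\,\dot v\cdot w+(U-V)\cdot(w\cdot\nabla)\Lambda\Big).
\end{aligned}\tag{13}
$$

### Step 3. Gronwall's lemma

By (8), the first integral on the right of (13) is bounded in modulus by $C\int_0^\tau E\,dt$. The second is bounded in modulus by $C\iint|U-V|\,g\,|w|$, where
$$g=|\dot v|+|\nabla V|\in L^sL^q\subset L^2L^3 .$$

Fix $M\ge1$ so large that $\rho>M$ implies both $|U-V|\ge\delta$ and $p\ge2\tilde p$. This is possible because $\rho\le p^{1/\gamma_+}+p^{1/\gamma_-}$. Put $\sigma=\rho\,\mathbf 1_{\{\rho>M\}}$. By (8) and (9),
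$$|U-V|\le C\big(F(U|V)^{1/2}+\sigma\big),\qquad\int\sigma|w|\le\int\big(\sigma+\rho|w|^2\big)\le CE.\tag{14}$$
Hölder's and Sobolev's inequalities give
$$\int F(U|V)^{1/2}g|w|\le E^{1/2}\|g\|_3\|w\|_6\le CE^{1/2}\|g\|_3\|\nabla w\|_2 .$$
By Young's inequality, (13) becomes
$$E(\tau)+\frac\mu2\int_0^\tau\|\nabla w\|_2^2\,dt\le E(0)+C\int_0^\tau\big(1+\|g\|_3^2\big)E\,dt+C\iint\sigma g|w|.\tag{15}$$

Under (S+) we have $g\in L^1L^\infty$. By (14), the last term is at most $C\int_0^\tau\|g\|_\infty E\,dt$. Gronwall's lemma gives (10). ∎

## 4. Removing (S+)

Now assume (W2) instead of (S+). Only the last term of (15) needs a new estimate.

By (9), the quantities $1+\frac12\rho|w|^2+F(U|V)$ and $1+\frac12\rho|u|^2+F(U)$ are comparable. So (11) gives
$$E(\tau)+\int_0^\tau\|\nabla u\|_2^2\,dt\le C(1+E(0)).$$
This proves (10) if $E(0)\ge1$. Assume from now on that $E(0)\le1$.

By (W2), $\rho\le(1+\bar a)p^{1/\gamma_+}$. Together with (9), this gives
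$$\int\sigma^{\gamma_+}\le CE,\qquad E+\|p\|_1+\|\rho\|_{9/5}\le C,\qquad\int_0^T\|\nabla u\|_2^2\,dt\le C.\tag{16}$$
Define the bounded nondecreasing function
$$X(\tau)=E(0)+\operatorname*{ess\,sup}_{(0,\tau)}E+\int_0^\tau\|\nabla w\|_2^2\,dt .$$

**Lemma 3.** *For a.e. $\tau$, we have $\iint\sigma^2\le CX(\tau)$.*

We first finish the proof of the theorem. For $\varepsilon>0$, put $\ell(t)=(\varepsilon^{-3}\|g(t)\|_q^q)^{1/(q-3)}$. Then $\ell\in L^1(0,T)$, because $q/(q-3)\le s$. Also $\|g\mathbf 1_{\{g>\ell\}}\|_3\le\varepsilon$. By (14) and Lemma 3,
$$\iint\sigma g|w|\le C\int_0^\tau\ell E\,dt+\varepsilon\int_0^\tau\|\sigma\|_2\|w\|_6\,dt\le C\int_0^\tau\ell E\,dt+C\varepsilon X(\tau).$$
Insert this in (15) and take the essential supremum in time:
$$X(\tau)\le CE(0)+C\int_0^\tau\big(1+\|g\|_3^2+\ell\big)X\,dt+C\varepsilon X(\tau).$$
Here $C$ does not depend on $\varepsilon$. Choose $\varepsilon$ with $C\varepsilon\le\frac12$. Gronwall's lemma gives (10).

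*Proof of Lemma 3.* For $\gamma_+\ge2$ the lemma follows at once from (16). In general, we apply the usual Bogovskii pressure estimate to the difference of the two momentum equations. We use two standard facts.

- **Bogovskii's operator** [16]. There is a linear operator $\mathcal B$ with $\operatorname{div}\mathcal Bf=f-|\Omega|^{-1}\int f$. For every $1<m<\infty$, it is bounded from $L^m$ to $W_0^{1,m}$ and from $(W^{1,m'}(\Omega))'$ to $L^m$.
- **Renormalization** ([14]; see [2, §3.1]). Let $0\le\rho\in L^2L^2\cap L^\infty L^{9/5}$ solve the continuity equation with $u\in L^2(0,T;W_0^{1,2})$. Let $B\in C^1([0,\infty))$ have bounded derivative. Then $b=B(\rho)$ lies in $C([0,T];L^1)$, and for $\psi\in C^1(\overline\Omega)$,
$$\frac d{dt}\int b\psi=\int\Big(b\,u\cdot\nabla\psi-\big(\rho B'(\rho)-b\big)\psi\operatorname{div}u\Big).\tag{17}$$

*The test function.* Choose a smooth $\chi$ with $\mathbf 1_{[2M,\infty)}\le\chi\le\mathbf 1_{(M,\infty)}$. For $k\ge1$, set
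$$B(z)=\chi(z)z^{1/5}e^{-z/k},\qquad b=B(\rho),\qquad\phi=\mathcal Bb,\qquad\Psi=\partial_t\phi+(u\cdot\nabla)\phi .$$
Put $\theta=\sigma^{1/5}$. Then $b+|\rho B'(\rho)|\le C\theta$, uniformly in $k$. Since $\sigma\ge1$ wherever $\sigma\neq0$, (16) gives
$$\|\theta\|_1\le CE,\qquad\|\theta\|_2+\|\sigma\|_{9/5}\le CE^{1/2},\qquad\|\theta\|_9\le C .$$
Using (17) and the embeddings $W^{1,6}\subset L^\infty$ and $W^{1,18/13}\subset L^{18/7}$, we find
$$\|\partial_tb\|_{(W^{1,6})'}\le C\|\theta\|_2\|\nabla u\|_2,\qquad\|\partial_tb\|_{(W^{1,18/13})'}\le C\|\theta\|_9\|\nabla u\|_2 .$$
The bounds for $\mathcal B$ now yield
$$\|\nabla\phi\|_2\le CE^{1/2},\qquad\|\Psi\|_{6/5}\le CE^{1/2}\|\nabla u\|_2,\qquad\|\Psi\|_{18/5}\le C\|\nabla u\|_2.\tag{18}$$

*The identity.* From (3), subtract the continuity equation for $\rho$ tested with $v\cdot\phi$. Then use the strong momentum equation multiplied by $\phi$. The result is
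$$
\begin{aligned}
\iint(p-\tilde p)\operatorname{div}\phi={}&\Big[\int\rho w\cdot\phi\Big]_0^\tau+\iint\big(S(\nabla w):\nabla\phi-\rho w\cdot\Psi\big)\\
&+\iint\big((\rho-\tilde\rho)\dot v+\rho(w\cdot\nabla)v\big)\cdot\phi .
\end{aligned}\tag{19}
$$
This holds first for test functions in $C^1_c([0,T]\times\Omega)$, and it extends to our $\phi$ by density. Indeed, $b$ is bounded for fixed $k$, so $\phi\in C([0,T];W_0^{1,m})$ for every finite $m$. Also $\partial_t\phi\in L^2L^{18/5}$. These are paired with $p\in L^rL^r$, $\rho w\otimes u\in L^1L^{9/8}$ and $\rho w\in L^2L^{18/13}$.

*The estimate.* By (14), (16), (18) and $\rho\le M+\sigma$,
$$
\begin{aligned}
\int\rho|w||\phi|&\le\|\sqrt\rho\,w\|_2\,\|\rho\|_{3/2}^{1/2}\,\|\phi\|_6\le CE,\\
\int|\nabla w||\nabla\phi|&\le CE^{1/2}\|\nabla w\|_2,\\
\int\rho|w||\Psi|&\le\|w\|_6\big(M\|\Psi\|_{6/5}+\|\sigma\|_{9/5}\|\Psi\|_{18/5}\big)\le CE^{1/2}\|\nabla u\|_2\|\nabla w\|_2,\\
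\int|\rho-\tilde\rho||\dot v||\phi|&\le C\big(E^{1/2}+\|\sigma\|_2\big)\|g\|_3E^{1/2}.
\end{aligned}
$$
The mean value of $b$ contributes at most $C\|b\|_1\|p-\tilde p\|_1\le CE$ to $\int(p-\tilde p)\operatorname{div}\phi$.

Let $Y=\iint\sigma^2$, which is finite by (W1). Integrating these bounds in time, we obtain from (19) that
$$\iint(p-\tilde p)\,b\le CX(\tau)+C\sqrt{X(\tau)Y},$$
uniformly in $k$.

Where $b\ne0$ we have $\rho>M$, so $p-\tilde p\ge p/2\ge c\rho^{9/5}$. Letting $k\to\infty$, monotone convergence gives the same bound for $\iint\rho^2\mathbf 1_{\{\rho\ge2M\}}$. On the remaining set, $\sigma^2\le2M\sigma$, and $\int\sigma\le CE$. Hence
$$Y\le CX(\tau)+C\sqrt{X(\tau)Y},$$
and so $Y\le CX(\tau)$. ∎

This completes the proof of the theorem.

## References

1. Y. Li, M. Lukáčová-Medvid'ová, M. Pokorný, E. Zatorska, *Weak–strong uniqueness for bi-fluid compressible system with algebraic closure*, arXiv:2602.15970.
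2. A. Novotný, M. Pokorný, *Weak solutions for some compressible multicomponent fluid models*, Arch. Ration. Mech. Anal. 235 (2020), 355–403; arXiv:1802.00798.
3. T. Piasecki, E. Zatorska, *Maximal regularity for compressible two-fluid system*, J. Math. Fluid Mech. 24 (2022); arXiv:2110.06584.
4. Y. Li, E. Zatorska, *Remarks on weak-strong uniqueness for two-fluid model*, arXiv:2112.00253.
5. D. Bresch, P. B. Mucha, E. Zatorska, *Finite-energy solutions for compressible two-fluid Stokes system*, Arch. Ration. Mech. Anal. 232 (2019), 987–1029.
6. N. Chaudhuri, M. Pokorný, E. Zatorska, *Dissipative measure-valued solutions and weak–strong uniqueness for a viscous Baer–Nunziato system with pressure relaxation*, arXiv:2608.13348.
7. C. Lebot, *Low-Mach-number limit of a compressible two-phase flow system with algebraic closure*, arXiv:2602.23189.
8. C. M. Dafermos, *The second law of thermodynamics and stability*, Arch. Ration. Mech. Anal. 70 (1979), 167–179.
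9. E. Feireisl, B. J. Jin, A. Novotný, *Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier–Stokes system*, J. Math. Fluid Mech. 14 (2012), 717–730.
10. B. J. Jin, A. Novotný, *Weak-strong uniqueness for a bi-fluid model for a mixture of non-interacting compressible fluids*, J. Differential Equations 268 (2019), 204–238.
11. B. J. Jin, Y.-S. Kwon, Š. Nečasová, A. Novotný, *Existence and stability of dissipative turbulent solutions to a simple bi-fluid model of compressible fluids*, arXiv:2103.13675.
12. P.-É. Druet, *Incompressible limit for a fluid mixture*, arXiv:2204.11001.
13. *Global in time justification of a two-phase averaged system for heat-conducting ideal gases*, arXiv:2604.14438.
14. R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.
15. P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models*, Oxford University Press, 1996.
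16. M. Geißert, H. Heck, M. Hieber, *On the equation div u = g and Bogovskii's operator in Sobolev spaces of negative order*, Oper. Theory Adv. Appl. 168, Birkhäuser, 2006, 113–121.
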